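\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Hdb}{\mathbb{H}}
\newcommand{\Fdb}{\mathbb{F}}
\newcommand{\Ndb}{\mathbb{N}}

\begin{document}

\title[Complex structure without multipliers]{Complex structure in real operator spaces, without multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of Blecher's characterization and classification of the complex structures on a real operator space. The original proofs rest on the theory of operator space multipliers and centralizers, and hence on the injective envelope. The proofs here use only Ruan's axioms and the diagonalization of one $2\times 2$ block matrix.
\end{abstract}

\maketitle

\section{Introduction}

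A complex operator space becomes a real one when multiplication by $i$ is forgotten. It is natural to ask which real operator spaces arise in this way, and how much of the forgotten multiplication can be read from the matrix norms. For Banach spaces the norm may remember very little, as the many complex structures on a Euclidean space show.

The theory of real operator spaces goes back to Ruan \cite{ROnr,RComp}, and was developed further by Sharma \cite{Sharma} and, on a large scale, by Blecher \cite{B}. Much of \cite{B} transfers known complex results to real scalars. Our subject is its principal new structural result, which answers both questions above and comes in two parts. By \cite[Theorem 3.1]{B}, a real linear map $J$ with $J^2=-I$ is a complex operator space structure exactly when certain diagonal matrices act contractively. By \cite[Theorem 3.4]{B}, any two such structures differ only by conjugating the scalars on an $\ell^\infty$-summand.

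The proofs in \cite{B} begin with \cite[Theorem 5.4]{Sharma}, the real form of the Blecher--Effros--Zarikian characterization of multipliers \cite{BEZ}. This is used to place $J$ in the operator space centralizer algebra $Z(X)$. One then needs to know that $Z(X)$ is a commutative real $C^*$-algebra and that $X$ is an operator bimodule over it, facts which come from the injective envelope. The classification also uses real Gelfand theory and the theory of one-sided $M$-projections. A matrix argument for the characterization, based on a structure theorem for unitary matrices, is indicated in Remark 2 after \cite[Theorem 3.1]{B}. As is noted there, it does not give the sharp form, in which the diagonal entries are just $1$ and $i$. Blecher and Russell later treated operator systems \cite[Section 4]{BR}, and their classification passes through the operator space case. We know of no earlier proof of the sharp characterization, or of the classification, that avoids multipliers.

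Here we prove both in full from the axioms. In Section \ref{char} we write $\alpha\oplus\bar\alpha$, for any complex contraction $\alpha$, as a product of real contractions and copies of $I\oplus iI$. This gives the characterization at once. In Section \ref{class} we compute the norm of one matrix using each of two complex structures. The classification then comes down to the fact that no nonzero translation maps a unit ball into itself. The remarks following each proof say which ingredients are borrowed.

Our conventions are as follows. An {\em operator space} over $\Fdb=\Rdb$ or $\Cdb$ is an $\Fdb$-vector space $X$ with a norm on each $M_n(X)$ satisfying Ruan's axioms:
\begin{itemize}
\item[(R1)] $\|\alpha x\beta\|\le\|\alpha\|\,\|x\|\,\|\beta\|$ for $x\in M_n(X)$ and $\alpha,\beta\in M_n(\Fdb)$;
\item[(R2)] $\|x\oplus y\|=\max\{\|x\|,\|y\|\}$ for $x\in M_n(X)$ and $y\in M_m(X)$.
\end{itemize}
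Up to complete isometry these are exactly the subspaces of $B(H)$, for Hilbert spaces $H$ over $\Fdb$ \cite{Ruan,ROnr}, but we use only the axioms. Completeness plays no role. By (R1), multiplication on either side by a unitary in $M_n(\Fdb)$ is isometric. A map on $X$ acts on matrices entrywise and keeps the same name. The notation $X=X_+\oplus^\infty X_-$ means that $X$ is the algebraic direct sum of these subspaces, and that $\|a+b\|=\max\{\|a\|,\|b\|\}$ for all $n\in\Ndb$, $a\in M_n(X_+)$ and $b\in M_n(X_-)$.

Let $X$ be a real operator space. A real linear map $J:X\to X$ with $J^2=-I$ makes $X$ a complex vector space, with $ix=Jx$, and so makes $M_n(X)$ a bimodule over $M_n(\Cdb)$. We call $J$ a {\em complex operator space structure} if the given norms make this complex vector space a complex operator space. We write $u_\theta=(\cos\theta)I+(\sin\theta)J$ for $\theta\in\Rdb$.

Both proofs use the following standard identity. For $n\times n$ matrices $x,y$ over any complex vector space, set
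$$c(x,y)=\begin{bmatrix}x&-y\\ y&x\end{bmatrix},\qquad
W=\frac1{\sqrt2}\begin{bmatrix}I_n&I_n\\ I_n&-I_n\end{bmatrix},\qquad
D=\begin{bmatrix}I_n&0\\ 0&iI_n\end{bmatrix}.$$
Then $W$ is real, symmetric and orthogonal, and the unitary $U=WD$ satisfies
\begin{equation}\label{diag}
U\,c(x,y)\,U^*=(x+iy)\oplus(x-iy).
\end{equation}
To check this, multiply out:
$$U\,c(x,y)=\frac1{\sqrt2}\begin{bmatrix}x+iy&i(x+iy)\\ x-iy&-i(x-iy)\end{bmatrix}
=\big((x+iy)\oplus(x-iy)\big)\,U.$$

\section{Characterization of complex structure}\label{char}

The criterion in \cite[Theorem 3.1]{B} is condition (2) below. Its sharp form there allows all $\theta$ when $n=1$, but only $\theta=0,\frac\pi2$ when $n>1$. That form lies between (2) and (3), so it is included too.

\begin{theorem}[Blecher]\label{thchar}
Let $X$ be a real operator space and let $J:X\to X$ be real linear. The following are equivalent:
\begin{itemize}
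\item[(1)] $J$ is a complex operator space structure on $X$.
\item[(2)] $J^2=-I$, and for all $n\in\Ndb$ and $[x_{jk}]\in M_n(X)$ we have
$$\|[d_jx_{jk}]\|\le\|[x_{jk}]\|\qquad\text{and}\qquad\|[d_kx_{jk}]\|\le\|[x_{jk}]\|$$
whenever $d_1,\dots,d_n\in\{u_\theta:\theta\in\Rdb\}$.
\item[(3)] $J^2=-I$, and the same inequalities hold whenever $d_1,\dots,d_n\in\{I,J\}$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) \ Apply (R1) to diagonal unitaries.

(2) $\Rightarrow$ (3) \ We have $u_0=I$ and $u_{\pi/2}=J$.

(3) $\Rightarrow$ (1) \ Put $ix=Jx$ and fix $n$. Let $S$ be the set of $\gamma\in M_{2n}(\Cdb)$ such that
$$\|\gamma z\|\le\|z\|\quad\text{and}\quad\|z\gamma\|\le\|z\|,\qquad z\in M_{2n}(X).$$
This set is closed under products. It contains every real contraction by the real case of (R1), and it contains $D$ by (3). Hence it contains $U=WD$ and $U^*=D^3W$.

Let $\alpha=a+ib\in M_n(\Cdb)$ be a contraction, with $a,b$ real. By (\ref{diag}) for scalar matrices,
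$$\alpha\oplus\bar\alpha=U\,c(a,b)\,U^*.$$
Since $\|\bar\alpha\|=\|\alpha\|$, this equation shows first that the real matrix $c(a,b)$ is a contraction, and then that $\alpha\oplus\bar\alpha\in S$. Taking $z=x\oplus0$ and using (R2), we get $\|\alpha x\|\le\|x\|$ and $\|x\alpha\|\le\|x\|$ for $x\in M_n(X)$. Scaling by positive numbers gives (R1) over $\Cdb$. Applied to $\lambda I_n$ and $\lambda^{-1}I_n$, this also gives $\|\lambda x\|=|\lambda|\,\|x\|$ for nonzero $\lambda\in\Cdb$, so the given norms are complex norms. Finally, (R2) does not involve the scalars.
\end{proof}

{\bf Remark.} The idea of verifying (R1) by factoring a scalar matrix is from Remark 2 after \cite[Theorem 3.1]{B}. The factorization there takes place in $M_n(\Cdb)$ and involves arbitrary diagonal unitaries. Passing to $M_{2n}(\Cdb)$ makes the factorization explicit and leaves $D$ as the only nonreal factor.

\section{Uniqueness and classification of complex structure}\label{class}

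If $J$ is a complex operator space structure on a real operator space $X$, then (\ref{diag}), (R1) and (R2) give
\begin{equation}\label{norm}
\|c(x,y)\|=\max\{\|x+Jy\|,\|x-Jy\|\},\qquad x,y\in M_n(X).
\end{equation}
The left side does not depend on $J$. From this observation we deduce \cite[Theorem 3.4]{B}.

\begin{theorem}[Blecher]\label{thclass}
Let $X$ be a complex operator space, and let $K$ be any complex operator space structure on the underlying real operator space. Then
$$X_\pm=\{x\in X:Kx=\pm ix\}$$
are closed complex subspaces of $X$, and $X=X_+\oplus^\infty X_-$. For $x_\pm\in X_\pm$ and $\lambda\in\Cdb$, the scalar multiplication defined by $K$ is
\begin{equation}\label{twist}
\lambda\cdot(x_++x_-)=\lambda x_++\bar\lambda x_-.
\end{equation}
The map $v(x_++x_-)=x_+-x_-$ is a surjective complete isometry with $v(Kx)=ix$ for $x\in X$.

Conversely, {\rm(\ref{twist})} defines a complex operator space structure for every decomposition $X=X_+\oplus^\infty X_-$ into complex subspaces.
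\end{theorem}

\begin{proof}
Let $J$ be the original multiplication by $i$, and define real linear maps
$$v=KJ^{-1}=-KJ,\qquad p=\tfrac12(I+v),\qquad q=\tfrac12(I-v).$$
Then $v$ is a surjective complete isometry, since $J$ and $K$ are. Also
$$p+q=I,\qquad pq=qp=\tfrac14(I-v^2),\qquad p^2-q^2=v.$$
Given $a,b\in M_n(X)$, put $x=\frac12(a+b)$ and $y=\frac12J^{-1}(a-b)$. Then $x+Jy=a$, $x-Jy=b$ and $x+Ky=pa+qb$. Applying (\ref{norm}) first to $K$ and then to $J$, we obtain
\begin{equation}\label{mix}
\|pa+qb\|\le\|c(x,y)\|=\max\{\|a\|,\|b\|\}.
\end{equation}

We claim that $pq=0$. Let $B$ be the closed unit ball of $X$, and let $a,b\in B$. By (\ref{mix}), both $pa+qb$ and $pb-qa$ lie in $B$. By (\ref{mix}) again,
$$va+2pq\,b=p(pa+qb)+q(pb-qa)\in B.$$
Since $vB=B$, translation by $2pq\,b$ maps $B$ into itself. Starting at $0$ and iterating, we get $2m\,pq\,b\in B$ for all $m\in\Ndb$. So $pq\,b=0$, which proves the claim.

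Thus $v^2=I$, and $p,q$ are the complementary idempotents onto the $+1$ and $-1$ eigenspaces of $v$. Moreover $KJ=-v$ is its own inverse, so $KJ=(KJ)^{-1}=JK$. Hence $v$ is complex linear and $K=vJ=Jv$. The two eigenspaces are therefore closed complex subspaces, and they are exactly $X_+$ and $X_-$. This gives (\ref{twist}) and the stated formula for $v$, and also $vK=v^2J=J$.

Now let $a\in M_n(X_+)$ and $b\in M_n(X_-)$. By (\ref{mix}),
$$\|a+b\|=\|pa+qb\|\le\max\{\|a\|,\|b\|\}.$$
Setting one variable equal to $0$ in (\ref{mix}) shows that $p$ and $q$ are completely contractive. Since $a=p(a+b)$ and $b=q(a+b)$, the reverse inequality follows. So $X=X_+\oplus^\infty X_-$.

For the converse, take $a,b$ as in the last paragraph and $\alpha,\beta\in M_n(\Cdb)$. With the scalars (\ref{twist}), the product of $\alpha$, $a+b$ and $\beta$ is $\alpha a\beta+\bar\alpha b\bar\beta$. Its norm is
$$\max\{\|\alpha a\beta\|,\|\bar\alpha b\bar\beta\|\}\le\|\alpha\|\,\|a+b\|\,\|\beta\|.$$
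This is (R1). Complex homogeneity follows as before, and (R2) is unchanged.
\end{proof}

{\bf Remarks.} 1)\ The statement of \cite[Theorem 3.4]{B} opens by saying that the complex structure is unique up to complete isometry. As is explained in the remark after \cite[Theorem 4.4]{BR}, this refers to real complete isometries, and its content lies in their specific form. The map constructed in \cite{B} for this purpose is the map $v$ above, and the relation proved for it there is $v(Kx)=ix$. So Theorem \ref{thclass} contains this assertion as well.

One cannot ask for a complete isometry that is complex linear from one structure to the other. There are complex Banach spaces that are not complex linearly isomorphic to their complex conjugates \cite{Bou,Kal}. If such a space is given any complex operator space matrix norms extending its norm, then $J$ and $-J$ are nonisomorphic complex operator space structures.

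\smallskip

2)\ Formula (\ref{norm}) expresses the identification of the complexification of $X$ with $X\oplus^\infty\bar X$. This is \cite[Lemma 5.1]{B}, where it is deduced from Ruan's uniqueness theorem for complexifications. The maps $v$ and $p$ also come from the proof in \cite{B}. What we add is the short passage from (\ref{norm}), through (\ref{mix}), to $pq=0$. This replaces both the commutativity of $Z(X)$ and the theory of one-sided $M$-projections. Inequalities such as (\ref{mix}) are familiar from the $M$-structure theory of Alfsen and Effros \cite{AE}, and the claim $pq=0$ is a relative of the classical fact that $M$-projections commute (see \cite[Chapter I]{HWW}). No result of that theory was used.

\smallskip

3)\ Formula (\ref{norm}) also recovers the observation in \cite[Section 3]{B} that the quaternions $\Hdb$ have no complex operator space structure. Suppose that $J$ were one, and let $y$ be a purely imaginary unit quaternion. Then $\frac12c(1,y)$ is a nonzero selfadjoint idempotent, so $\|c(1,y)\|=2$. Since $|Jy|=1$ and the norm of $\Hdb$ is Euclidean, (\ref{norm}) forces $Jy=\pm1$. Thus $J$ maps a three dimensional space into $\Rdb$, contradicting $J^2=-I$.

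\medskip

We finish by restating uniqueness in terms of maps. The proof above shows that the splitting is already forced by the norm on $2\times2$ matrices.

\begin{corollary}\label{split}
Let $T:X\to Y$ be a real linear bijection between complex operator spaces which is isometric from $M_2(X)$ to $M_2(Y)$. Then, as a normed space, $X$ is the $\ell^\infty$-sum of complex subspaces $X_+$ and $X_-$, with $T$ complex linear on $X_+$ and conjugate linear on $X_-$. If $T$ is a complete isometry then $X=X_+\oplus^\infty X_-$ as operator spaces.
\end{corollary}

\begin{proof}
Put $Kx=T^{-1}(iTx)$. Then $K^2=-I$, and $Kx=\pm ix$ if and only if $T(ix)=\pm iTx$. If $T$ is a complete isometry then $K$ is a complex operator space structure, and Theorem \ref{thclass} applies. In general $T$ is isometric on $X$ by (R2), so $K$ is a surjective isometry. For $x,y\in X$, formula (\ref{norm}) in $Y$ gives
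$$\|c(x,y)\|=\|c(Tx,Ty)\|=\max\{\|x+Ky\|,\|x-Ky\|\}.$$
These are the only properties of $K$ needed to run the proof of Theorem \ref{thclass} with $n=1$.
\end{proof}

{\bf Remark.} An isometry on the first level alone is not enough, as real orthogonal maps of a two dimensional complex Hilbert space show. Enami \cite[Theorem 1.1]{En} has recently characterized the complex Banach spaces for which every surjective real linear isometry splits into a complex linear and a conjugate linear part. The splitting there is by a Hermitian projection, and need not be an $\ell^\infty$-sum.

\end{document}
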